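# Time-like Electromagnetic Form Factors of Lambda- and Sigma-Baryons from Quark-Diquark Faddeev Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperon Dalitz decays probe transition form factors at time-like photon momenta, whereas Faddeev calculations with dynamical quark exchange have provided them at space-like momenta. We extend the form factors of the quark-diquark model of Liu and Fischer to the whole complex $Q^2$ plane, using diquark-photon vertices that obey the Ward-Takahashi identities. The elastic form factors of $\Lambda$ and $\Sigma^{+,0,-}$ and those of the transitions $\Sigma^0\to\Lambda$ and $\Sigma(1385)\to\Lambda$ are finite sums of entire functions multiplied by explicit vertex factors, which may contain vector-meson resonances. The entire functions are given at every $Q^2$ by absolutely convergent Euclidean integrals. They obey a doubly exponential growth bound, which is attained in a spinless version of the model. The electric $\Sigma^0\to\Lambda$ form factor vanishes exactly at $Q^2=0$, and its radius follows from one evaluation of the current at that point. For propagators with singularities we give a geometric criterion under which the Dalitz region and the $\rho$ mass remain accessible. The results are analytic; we do not evaluate the form factors numerically.

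## 1 Introduction

Electromagnetic form factors (EMFFs) describe how charge and magnetisation are distributed in a baryon. Hyperons are too short-lived to serve as targets, so most information on their EMFFs has to come from time-like photons. BESIII has recently measured the branching fraction of $\Sigma^0\to\Lambda e^+e^-$ [1].

Time-like hyperon form factors have been studied with dispersion relations [2,3] and with prescribed light-front wave functions [4]. The Faddeev results, in which the amplitudes are determined dynamically, are space-like; see the recent overview [5]. The three-body calculation of Ref. [6] is confined to a window in $Q^2$, and its angular expansions need not converge for moving baryons [7]. A recent contact-interaction study of the $\Omega$ reaches time-like momenta by a model-dependent extrapolation [8]. Direct time-like calculations exist for mesons [9,10].

Our starting point is the work of Liu and Fischer [11]. They computed the space-like EMFFs of $\Lambda$ and $\Sigma$ and of the transition $\Sigma^0\to\Lambda$ in a covariant quark-diquark model. They left open the time-like region, vector mesons in the quark-photon vertex, and $\Sigma(1385)\to\Lambda$. They also reported that their electric transition form factor misses its required zero at $Q^2=0$.

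We construct the form factors for all these cases. The propagators of the model are entire functions, and it is well known that single diagrams built from such functions have no thresholds [12,13]. Three further problems have to be solved here:

- The Faddeev amplitude sums infinitely many diagrams and must be controlled after a complex boost.
- The Ball-Chiu vertex contains the inverse propagator, which is only meromorphic.
- The diquark-photon vertices of Ref. [11] do not obey the Ward-Takahashi identities (WTIs).

To our knowledge no continuation of baryon form factors to all time-like momenta has been established before for a Faddeev equation with momentum-dependent quark exchange.

Secs. 2 and 3 specify the model. Sec. 4 treats moving baryons, and Sec. 5 contains the results for the form factors. We summarise in Sec. 6. The estimates and the vertex algebra are in the appendices. We use the Euclidean metric and the isospin limit.

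## 2 The quark-diquark Faddeev equation of $\Lambda$ and $\Sigma$ baryons

Let $P$ be the baryon momentum and $p,k$ the momenta of the bystander quark. With $\int_k=\int d^4k/(2\pi)^4$, the equation of Ref. [11] reads

$$
\Phi(p)=(\mathcal K_P\Phi)(p)=\int_k K(p,k;P)\,G(k;P)\,\Phi(k), \tag{2.1}
$$

$$
G(k;P)=S(k)D(P-k),\qquad K^{ab}=c^{ab}\,\Gamma^b(p,q)\,S^T(q)\,\bar\Gamma^a(k,q),\qquad q=P-p-k .
$$

Here $S$ and $D$ are the quark and diquark propagators, $\Gamma$ is the diquark amplitude, and $c^{ab}$ are colour-flavour constants. The channels $a,b$ have definite quark and diquark flavours. We include the baryon spinor in $\Phi$. The conjugate amplitude obeys $\bar\Phi=\bar\Phi GK$.

By a *baryon of mass $M$* we mean a bounded solution with definite spin and parity at $P_0=(0,0,0,iM)$, on a contour $k\in\mathbb R^4+\eta P_0$. Liu and Fischer found such solutions numerically for $\Lambda$, $\Sigma$ and $\Sigma(1385)$. Their existence is our only input from that calculation.

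## 3 Quarks and diquarks

With $\mathcal F(x)=(1-e^{-x})/x$, the building blocks are

$$
S(p)=s(p^2)-i\not p\,v(p^2),\qquad D_{0^+}=d(p^2),\qquad D_{1^+}^{\alpha\beta}=N^{\alpha\beta}(p)\,d(p^2),\qquad \Gamma(p_1,p_2)=h(l^2)\,\Gamma_0 .
$$

Here $N^{\alpha\beta}=\delta^{\alpha\beta}+p^\alpha p^\beta/M_{1^+}^2$, $l=(p_1-p_2)/2$, and $\Gamma_0$ is a constant matrix. The functions $d$ and $h$ are rescaled copies of $\mathcal F$, and $s$ is a positive sum of products of such copies, one with a shifted argument. Up to rescaling, $v=[1-\mathcal F(2y)]/y$ with $y=x+\bar m^2$.

Since

$$
\mathcal F(x)=\int_0^1dt\,e^{-tx},\qquad \frac{1-\mathcal F(2y)}{y}=\int_0^2dt\,\Big(1-\frac t2\Big)e^{-ty},
$$

each of $v,s,d,h$ has the form

$$
f(x)=\int_0^T dt\,\rho(t)\,e^{-tx},\qquad T<\infty,\quad \rho\ge0\ \text{bounded}. \tag{3.1}
$$

The parameter values play no role below.

For a complex vector put $\langle p\rangle=(1+|\mathrm{Re}\,p|^2)^{1/2}$, in GeV units. The letters $C,c$ denote positive constants that may change from line to line. We write $X\lesssim Y$ if $|X|\le Ce^{Cb^2}Y$ whenever the external momenta and the imaginary parts of the loop momenta have norm at most $b$.

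Let $\Delta_f(x,y)=[f(x)-f(y)]/(x-y)$. Inserting $\mathrm{Re}\,p^2=|\mathrm{Re}\,p|^2-|\mathrm{Im}\,p|^2$ into Eq. (3.1) and its derivative gives

$$
S(p)\lesssim\langle p\rangle^{-1},\qquad D\lesssim1,\qquad \Gamma\lesssim\langle l\rangle^{-2},\qquad \Delta_f\big((k+\tfrac Q2)^2,(k-\tfrac Q2)^2\big)\lesssim\langle k\rangle^{-4}. \tag{3.2}
$$

## 4 Mass spectrum and amplitudes in moving frames

Appendix A shows that $\mathcal K_P$ is an entire family of Hilbert-Schmidt operators on $L^2(\mathbb R^4)$. It also shows that $\mathcal K_P^4\Phi$ is entire in $p$ and $P$ for every $\Phi\in L^2$, and that

$$
\|\mathcal K_P\|_{\rm HS}\lesssim1,\qquad (\mathcal K_P^4\Phi)(p)\lesssim\langle p\rangle^{-5}\|\Phi\|_2 . \tag{4.1}
$$

Bounded solutions are entire and have the same decay, so Cauchy's theorem lets us set $\eta=0$.

Let $L\in\mathrm{Spin}(4,\mathbb C)$ be a complex Lorentz transformation, $\|L\|$ the norm of its $4\times4$ matrix, and $R(L)$ its action on the indices of $\Phi$. The boosted amplitude is

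$$
\Phi_L(p)=(U_L\Phi)(p)=R(L)\,\Phi(L^{-1}p).
$$

For real $p$ the imaginary part of $L^{-1}p$ is unbounded. The rest-frame estimate therefore does not show that $\Phi_L$ decays.

**Result 1.** *For every baryon and every $L$, the amplitude $\Phi_L$ solves Eq. (2.1) at $P=LP_0$ with real loop momentum. For each $c$ there is a $C$ such that*

$$
|\Phi_L(p)|\le\langle p\rangle^{-5}\exp\big(Ce^{C\|L\|^2}\big)\qquad\text{for }|\mathrm{Im}\,p|\le c\|L\| . \tag{4.2}
$$

*The same holds for $\bar\Phi$.*

Frame independence has been checked numerically for mesons [14]. Our proof adapts the Aguilar-Combes method of complexified symmetry groups [15].

*Proof.* We use repeatedly that a holomorphic function on $\mathrm{Spin}(4,\mathbb C)$ vanishes identically if it vanishes on the real rotations.

For real $L$, the operator $U_L$ is unitary and $\mathcal K_{LP_0}=U_L\mathcal K_{P_0}U_L^{-1}$. The regularised Fredholm determinant $\det_2(1-\lambda\mathcal K_{LP_0})$ is holomorphic in $L$, so it does not depend on $L$. The non-zero eigenvalues, and with them the mass spectrum, are thus the same in all frames. Hence the projector

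$$
\Pi_L=\frac1{2\pi i}\oint\frac{dz}{z-\mathcal K_{LP_0}},
$$

taken on a fixed small circle around $z=1$, is holomorphic in $L$.

Functions $\varphi(p)=\text{polynomial}\times e^{-p^2}$ are dense in $L^2$, and $\Pi_1$ has finite rank. Therefore $\Phi=\Pi_1\varphi$ for one such $\varphi$. The vector $U_L\varphi$ is holomorphic in $L$, and its norm grows at most polynomially in $\|L\|$.

Define $\tilde\Phi_L=\Pi_LU_L\varphi$. For real $L$ it equals $\Phi_L$, so $(1-\mathcal K_{LP_0})\tilde\Phi_L=0$ for real $L$ and hence for all $L$. Then $\tilde\Phi_L=\mathcal K_{LP_0}^4\tilde\Phi_L$ is jointly holomorphic in $(L,p)$. It follows that $\tilde\Phi_L(p)=\Phi_L(p)$ everywhere.

Carleman's inequality [16] states that

$$
\|{\det}_2(1-X)\,(1-X)^{-1}\|\le\exp\big[\tfrac12(1+\|X\|_{\rm HS}^2)\big].
$$

On our circle the determinant is non-zero and independent of $L$. Thus $\|\Pi_L\|\le\exp(Ce^{C\|L\|^2})$, and Eq. (4.1) gives Eq. (4.2). The conjugate equation obeys the same estimates with $p\leftrightarrow k$. ∎

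Result 1 also settles the convergence of the Chebyshev expansion in this model. That expansion is the Fourier series in $\psi$ of $\Phi$ at $p=\eta P_0+\varrho\,(0,0,\sin\psi,\cos\psi)$, with real $\varrho$. A shift $\psi\to\psi\pm ir$ is a boost of norm $e^r$. Shifting the Fourier integral, with $Ce^{2r}=\ln|n|$ in Eq. (4.2), bounds the $n$-th coefficient for large $|n|$ by

$$
\langle\varrho\rangle^{-5}\,(C/\ln|n|)^{|n|/2}.
$$

The series therefore converges for every complex $\cos\psi$, uniformly in $\varrho$.

## 5 Electromagnetic form factors of $\Lambda$ and $\Sigma$

Gauging Eq. (2.1) [17,18] gives the current

$$
J^\mu=\bar\Phi_f\,\big(G^\mu+G_fK^\mu G_i\big)\,\Phi_i ,\qquad Q=P_f-P_i, \tag{5.1}
$$

with loop integrations implied. The term $G^\mu$ couples the photon to the bystander quark and to the diquark. The term $K^\mu$ contains the exchange and seagull diagrams.

The vertices are listed in Appendix B. The quark-photon, seagull and scalar-axial vertices are those of Ref. [11]. The scalar diquark vertex differs only by a term along $Q^\mu$. The axial diquark vertex is replaced by one that obeys its WTI.

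We allow finitely many transverse additions $f_n(Q^2)\,Y_n^\mu(k,Q)$ to the vertices with propagators attached. Each $Y_n^\mu$ must be entire, transverse and covariant (including parity), with $Y_n^\mu\lesssim\langle k\rangle^2$. The scalar factors $f_n$ are arbitrary functions regular at $Q^2=0$. They include the diquark form factors of Ref. [11], and vector-meson propagators multiplying any of the eight transverse quark-photon tensors [19]. The current is linear in these factors:

$$
J^\mu=\sum_n f_n(Q^2)J_n^\mu,\qquad f_0=1 .
$$

Let $M_i\ge M_f$ and $M_\pm=M_i\pm M_f$. As is customary for decays, we work in the rest frame of the heavier baryon:

$$
P_i=(0,0,0,iM_i),\qquad P_f=M_f(0,0,\sinh\zeta,\,i\cosh\zeta),\qquad Q^2=-M_-^2+4M_iM_f\sinh^2\tfrac\zeta2 . \tag{5.2}
$$

The final amplitude is obtained with the boost $L_\zeta$. Complex $\zeta$ covers the whole $Q^2$ plane. With $\zeta_0=\ln(M_i/M_f)$, the real $Q^2$ axis divides as follows.

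| $\zeta$ | $Q^2$ | region |
|---|---|---|
| $\zeta>\zeta_0$ | $Q^2>0$ | space-like |
| $0\le\zeta\le\zeta_0$ | $-M_-^2\le Q^2\le0$ | Dalitz decay |
| $i\theta$, $0<\theta<\pi$ | $-M_+^2<Q^2<-M_-^2$ | vector mesons |
| $i\pi+\xi$, $\xi\ge0$ | $Q^2\le-M_+^2$ | $e^+e^-$ annihilation |

We write $J^\mu=(j^1,j^2,j^3,ij^0)$ and suppress spin labels.

**Result 2.** *Let $i$ and $f$ be baryons of any spins and equal parity.*

*(a) With the momentum routing of Appendix B, each $J_n^\mu$ converges absolutely for all complex on-shell $P_i,P_f$. It is holomorphic in the two Lorentz transformations, covariant, and conserved.*

*(b) The functions*

$$
H_n^0=\frac{j_n^0}{\cosh(\zeta/2)},\qquad H_n^k=\frac{j_n^k}{\sinh(\zeta/2)}\quad(k=1,2,3)
$$

*are entire in $Q^2$ and satisfy*

$$
|H_n^\mu(Q^2)|\le\exp\big(Ce^{C|Q^2|}\big). \tag{5.3}
$$

*(c) If $M_i\ne M_f$, then $H_n^0/\sinh^2(\zeta/2)$ is entire in $Q^2$ as well.*

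*Proof.* Part (a) is proved in Appendix B. It implies that $j_n^\mu(\zeta)$ is entire.

Spatial inversion turns $L_\zeta$ into $L_{-\zeta}$. Since the parities are equal, $j_n^0$ is even and $j_n^k$ is odd in $\zeta$. The shift $\zeta\to\zeta+2\pi i$ rotates the final baryon by $2\pi$ and changes the sign of $j_n^\mu$. Hence $j_n^k$ vanishes at every zero of $\sinh(\zeta/2)$. Likewise $j_n^0(i\pi)=j_n^0(-i\pi)=-j_n^0(i\pi)$, so $j_n^0$ vanishes at every zero of $\cosh(\zeta/2)$.

The quotients $H_n^\mu$ are therefore entire, even and $2\pi i$-periodic in $\zeta$. Such functions are entire in $\cosh\zeta$, and hence in $Q^2$.

For the bound, use covariance to evaluate the current with the boosts $L_{\pm\zeta/2}$. They satisfy $\|L_{\pm\zeta/2}\|^2=e^{|\mathrm{Re}\,\zeta|}\le C(1+|Q^2|)$. Eq. (4.2) and the majorants of Appendix B.4 give Eq. (5.3) for large $|Q^2|$, and continuity gives it elsewhere.

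At $\zeta=0$ we have $Q=(0,0,0,-iM_-)$. For $M_-\ne0$, conservation forces $j_n^0(0)=0$. So $H_n^0$ is divisible by $Q^2+M_-^2$, which proves (c). ∎

For spin $\frac12$, set $G_E=F_1-Q^2F_2/M_+^2$ and $G_M=F_1+F_2$, without converting to nuclear magnetons. In Minkowski notation, the Gordon identity puts the conserved current into the form

$$
j^\mu=\bar u_f\Big[G_M\gamma^\mu-\frac{(P_i+P_f)^\mu}{M_+}F_2-\frac{M_-(P_f-P_i)^\mu}{Q^2}F_1\Big]u_i .
$$

Spinors with $\bar uu=1$ give $\bar u_fu_i=\bar u_f\gamma^0u_i=\cosh\frac\zeta2$ and $\bar u_f\gamma^1u_i=i\sigma_2\sinh\frac\zeta2$. Consequently

$$
G_M=\frac{j^1_{\uparrow\downarrow}}{\sinh\frac\zeta2},\qquad
G_E=\frac{Q^2\,j^0_{\uparrow\uparrow}}{2M_fM_+\cosh\frac\zeta2\,\sinh^2\frac\zeta2}. \tag{5.4}
$$

### 5.1 Elastic EMFFs of $\Lambda$ and $\Sigma$

For equal masses, Eq. (5.4) reduces to $G_E=j^0_{\uparrow\uparrow}/\cosh\frac\zeta2$. For $\Lambda$, $\Sigma^+$, $\Sigma^0$ and $\Sigma^-$, Result 2 thus gives

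$$
G_{E,M}(Q^2)=\sum_nf_n(Q^2)\,\mathcal E^{E,M}_n(Q^2),\qquad \mathcal E_n^{E,M}\ \text{entire}. \tag{5.5}
$$

The only singularities are those of the vertex factors $f_n$. With the usual time-reversal conventions the $\mathcal E_n$ are real for $Q^2>0$, and hence on the whole real axis. Any relative phase of $G_E$ and $G_M$ in $e^+e^-$ annihilation must then come from the $f_n$.

The time-like values can also be recovered from space-like ones. Interpolate one $\mathcal E_n$ by a polynomial at any $m+1$ points of a fixed bounded space-like interval. Apply Hermite's remainder formula on a circle of radius $(\ln m)/C$, where $|\mathcal E_n|\le e^{Cm}$ by Eq. (5.3). For large $m$, the error on any fixed disc is at most $(C/\ln m)^m$. This assumes exact values at the nodes. Direct evaluation of Eq. (5.4) needs no extrapolation.

The double exponential in Eq. (5.3) reflects a real property of the quark-exchange ladder. In the spinless version of the model, Appendix C shows that the diquark diagram for a scalar probe exceeds $\exp(e^{c|Q^2|})$ at large real $Q^2$ of *either* sign. Power counting of the propagators therefore does not guarantee a fall-off even at space-like infinity. We have not shown that this growth survives in the model with spin.

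### 5.2 Transition form factors of $\Sigma^0\to\Lambda\gamma^{(*)}$ and $\Sigma(1385)\to\Lambda\gamma^{(*)}$

For unequal masses, every frame with real $Q^\mu$ is singular at the photon point. The component of $\mathrm{Re}\,P_i$ along $Q$ is then $(M_+M_--Q^2)/(2|Q|)$, so $|\mathrm{Im}\,P_i|^2=M_i^2+|\mathrm{Re}\,P_i|^2$ diverges as $Q\to0$. In the frame (5.2), both imaginary parts are at most $M_i$ throughout the Dalitz region.

For $\Sigma^0\to\Lambda$, Result 2(c) and Eq. (5.4) show that $G_M$ and $G_E/Q^2$ both have the form (5.5). In particular $G_E(0)=0$ exactly. Evaluating Eq. (5.4) at $\zeta_0$ gives the radius without a numerical derivative:

$$
\langle r_E^2\rangle_{\Sigma\Lambda}=-6\,G_E'(0)=-\frac{24\,M_\Sigma\sqrt{M_\Sigma M_\Lambda}}{(M_\Sigma^2-M_\Lambda^2)^2}\;j^0_{\uparrow\uparrow}(\zeta_0). \tag{5.6}
$$

For $\Sigma(1385)\to\Lambda$ there are two independent transverse amplitudes $j^k/\sinh\frac\zeta2$ and one Coulomb amplitude $j^0/(\cosh\frac\zeta2\sinh^2\frac\zeta2)$. By Result 2 all three have the form (5.5), with no kinematic singularities.

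The exact zero of $G_E$ matters for the ratio $\mathcal R=\Gamma(\Sigma^0\to\Lambda e^+e^-)/\Gamma(\Sigma^0\to\Lambda\gamma)$. In Ref. [4], a residual $F_1(0)=0.0012$ raises it from $5.49\times10^{-3}$ to $6.08\times10^{-3}$, towards the measured $6.34(34)\times10^{-3}$ [1]. The current (5.1) has no such term.

To quantify what remains, take the standard leading-order spectrum [20,2], with $t=-Q^2$:

$$
\frac{d\mathcal R}{dt}=\frac{\alpha}{3\pi t}\sqrt{1-\frac{4m_e^2}t}\Big(1+\frac{2m_e^2}t\Big)\Big(1-\frac t{M_-^2}\Big)^{3/2}\Big(1-\frac t{M_+^2}\Big)^{1/2}\frac{|G_M|^2+M_+^2|G_E|^2/2t}{G_M(0)^2}.
$$

If $|G_E|\le t\,r^2/6$ in the Dalitz region, the electric term contributes at most

$$
\frac{\alpha\,M_+^2M_-^2\,r^4}{540\pi\,G_M(0)^2}\approx2.3\times10^{-5}\,(r/\mathrm{fm})^4,
$$

where we used $|G_M(0)|=1.98$ [2]. Reaching the measured central value through this term would require $r^2$ of about $6\ \mathrm{fm}^2$ or more.

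### 5.3 Propagators with singularities

Entire propagators are known to overestimate processes at large time-like momenta [13]. We therefore show that the low time-like region does not require them.

Consider $uds$ baryons. Suppose that the quark $a$, the diquarks $ab$ and the function $h$ are holomorphic only for $|\mathrm{Im}\,p|<m_a$, $|\mathrm{Im}\,p|<m_{ab}$ and $|\mathrm{Im}\,l|<m_\Gamma$, respectively. Suppose that the photon vertices, with the $f_n$ factored out, are holomorphic there, linear in the quark charges, and obey the WTIs. Finally, let the power bounds of Eq. (3.2) and Appendix B hold on every smaller tube.

Call a triple $(y_u,y_d,y_s)$ of real four-vectors *admissible* if

$$
|y_a|<m_a,\qquad|y_a+y_b|<m_{ab},\qquad|y_a-y_b|<2m_\Gamma\qquad(a\ne b). \tag{5.7}
$$

Baryons are now bounded rest-frame solutions on contours $\mathbb R^4+iy_b$, where $b$ is the bystander and $y$ is an admissible triple with sum $\mathrm{Im}\,P_0$.

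**Result 3.** *Fix a flavour $a$ and a path in the $\zeta$ plane starting at $0$. Suppose there are admissible triples $y,y'$, continuous along the path, with sums $\mathrm{Im}\,P_i$ and $\mathrm{Im}\,P_f$ and with $y'_b=y_b$ for $b\ne a$. Then the part of each $J_n^\mu$ proportional to the charge $e_a$ continues holomorphically along the path. It is conserved and is given by Eq. (5.1) on these contours, with no residue terms.*

*Proof.* Split $P=P_u+P_d+P_s$ with $\mathrm{Im}\,P_b=y_b$, and integrate the bystander $b$ over $\mathbb R^4+P_b$. Every quark line of flavour $b$ then has imaginary part $y_b$. The diquarks have $y_b+y_c$, and the relative momenta have $(y_b-y_c)/2$. By Appendix A, $\mathcal K$ is a holomorphic Hilbert-Schmidt family on the admissible splittings.

Real rotations, and real shifts of the $P_b$ with zero sum, act as unitary equivalences. The Gaussian test functions are holomorphic vectors for the complexification of this group. The proof of Result 1 therefore continues the amplitudes, with decay $\langle p\rangle^{-5}$, along any path of admissible splittings. The starting triple is immaterial, because the admissible triples with a given sum form a convex set.

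In the terms proportional to $e_a$, lines before the photon vertex carry $y$ and lines after it carry $y'$. All integrands are thus regular and have the majorants of Appendix B.4. The shift by $Q$ in the WTI maps one contour onto the other, so the proof of conservation is unchanged. ∎

*The Dalitz region.* Suppose $M_i=y_u+y_d+y_s$ with numbers satisfying

$$
M_-/2\le y_a<m_a,\qquad y_a+y_b<m_{ab},\qquad|y_a-y_b|+M_-<2m_\Gamma .
$$

Apart from the terms in $M_-$, these are the conditions for solving the Faddeev equation of the decaying baryon at rest. Take all vectors along the fourth axis and set $y_a'=y_a-\omega$, with $\omega=M_i-M_f\cosh\zeta$. This triple is admissible for $0\le\omega\le M_-$, that is, for

$$
-M_-^2\le Q^2\le M_i^2-M_f^2 .
$$

With physical masses the interval is $[-0.0059,\,0.18]\ \mathrm{GeV}^2$ for $\Sigma^0$ and $[-0.072,\,0.67]\ \mathrm{GeV}^2$ for $\Sigma(1385)$.

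*The $\rho$ region.* As an illustration take $m_{u,d}=0.5$, $m_s=0.7$, $m_{ud}=0.8$, $m_{us,ds}=1.1$ and $m_\Gamma=0.4$ GeV. By isospin, the $e_u$ part determines the transition $\Sigma^0\to\Lambda$.

For $\zeta=i\theta$ let $n$ be the unit bisector of $\mathrm{Im}\,P_i$ and $\mathrm{Im}\,P_f$, and choose $y_d=0.35\,n$ and $y_s=0.65\,n$. All lengths in Eq. (5.7) are non-decreasing in $\theta$, so it suffices to check the endpoint. At $Q^2=-(0.9\ \mathrm{GeV})^2$, the components along and across $n$ are $y_u\approx(0.10,0.46)$ and $y_u'\approx(0.03,-0.43)$. Both triples are admissible, so the calculation extends beyond the $\rho$ mass.

## 6 Summary

We have extended the quark-diquark form factors of $\Lambda$, $\Sigma$ and $\Sigma^0\to\Lambda$ from a space-like interval to all complex $Q^2$. The construction includes $\Sigma(1385)\to\Lambda$ and vector-meson terms in the quark-photon vertex. The current is exactly conserved, and Eqs. (5.4) and (5.6) give the time-like form factors and the transition radius directly. The Dalitz region remains accessible for propagators with singularities.

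We have not evaluated the integrals, and we make no claim of improved agreement with data. A numerical study can use the Faddeev amplitudes of Ref. [11] unchanged, but it has to refit the transverse couplings of the axial diquark. At large $|Q^2|$ our results describe the model and should not be read as predictions of QCD.

## A Estimates for the quark-diquark Faddeev equation

By Eq. (3.2),

$$
K(p,k;P)G(k;P)\lesssim w(p,k)=\langle p+\tfrac k2\rangle^{-2}\langle p+k\rangle^{-1}\langle k+\tfrac p2\rangle^{-2}\langle k\rangle^{-1}.
$$

Both $p+\frac k2$ and $k+\frac p2$ are linear combinations of $p+k$ and $k$. Hence

$$
w^2\le C\langle p+\tfrac k2\rangle^{-5}\langle k+\tfrac p2\rangle^{-5}.
$$

This is integrable over $\mathbb R^8$, and its $k$ integral is bounded uniformly in $p$. So $\mathcal K_P$ is Hilbert-Schmidt and maps $L^2$ to bounded functions.

Next we claim that

$$
\int d^4k\;w(p,k)\langle k\rangle^{-n}\le C\langle p\rangle^{-\min(n+2,5)},\qquad n=0,2,4. \tag{A.1}
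$$

For $|p|\le1$ this is immediate. For $|p|>1$, split the integral at $|k|=|p|/4$.

- In the inner region, the first three factors of $w$ give $C|p|^{-5}$. The remaining integral is $O(|p|^{3-n})$ for $n=0,2$ and $O(1)$ for $n=4$.
- In the outer region, replace each bracket by the modulus and rescale $k$ by $|p|$. This gives $|p|^{-2-n}$ times a finite integral. Indeed, the singularities at $k=-2\hat p,-\hat p,-\hat p/2$ are distinct and integrable, and the integrand falls as $|k|^{-6-n}$.

Three applications of Eq. (A.1) improve the decay exponent from $0$ to $2$, $4$ and $5$. This proves Eq. (4.1) and the decay of bounded solutions. The majorants are locally uniform in $P$ and $\mathrm{Im}\,p$, which gives holomorphy.

## B Computing the electromagnetic form factors

Let $p_\pm=k\pm Q/2$ and $\delta=p_+^2-p_-^2=2k\cdot Q$. A subscript $\pm$ denotes evaluation at $p_\pm$, and $\Sigma_f=(f_++f_-)/2$. The vertices with propagators attached must satisfy

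$$
Q_\mu S^\mu=e_q(S_--S_+),\qquad Q_\mu D^\mu=e_{dq}(D_--D_+). \tag{B.1}
$$

### B.1 Quark-photon diagram

Write $S^{-1}=i\not pA+B$. Then $A=v/\sigma$ with $\sigma=p^2v^2+s^2$. The function $A$ is bounded for real $p^2\ge0$, since $\sigma>0$ there and $A\to1$ at infinity. It may have poles at complex zeros of $\sigma$.

The Ball-Chiu vertex [21] can be rearranged as

$$
\Gamma^\mu_{\rm BC}=\gamma^\mu\Sigma_A+2k^\mu(\not k\Delta_A-i\Delta_B)
=\Sigma_A\Big(\gamma^\mu-\frac{2k^\mu\not Q}{\delta}\Big)-\frac{2ik^\mu}{\delta}\big(S_+^{-1}-S_-^{-1}\big).
$$

Direct multiplication with $\not Q=\not p_+-\not p_-$ gives

$$
S_+\not Q\,S_-=\sigma_\pm\not Q+\delta\,Z_\pm,\qquad i(S_+-S_-)=\Sigma_v\not Q+\delta(\not k\Delta_v+i\Delta_s), \tag{B.2}
$$

with the entire functions

$$
Z_+=-S_+\big[iv_++\not Q(\Delta_s-i\Delta_v\not p_-)\big],\qquad Z_-=-\big[iv_--(\Delta_s-i\Delta_v\not p_+)\not Q\big]S_- .
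$$

Because $A_\pm\sigma_\pm=v_\pm$, the terms in $1/\delta$ cancel and

$$
S_+\Gamma^\mu_{\rm BC}S_-=\frac12\sum_\pm A_\pm\big[S_+\gamma^\mu S_--2k^\mu Z_\pm\big]+2k^\mu(\not k\Delta_v+i\Delta_s). \tag{B.3}
$$

We set $S^\mu=ie_qS_+\Gamma^\mu_{\rm BC}S_-$. The square brackets and the last term are entire and $\lesssim\langle k\rangle^{-2}$.

Each term of Eq. (B.3) contains at most one non-entire factor. This fixes the routing: **in the term containing $A_\pm$, choose $p_\pm$ as a real integration variable.** The poles of $A$ are then never met.

For real external momenta this is just a change of variables. On the mass shell it agrees with the usual routing whenever the latter can be reached without crossing a pole. By Eq. (B.2), contracting $A_\pm[\dots]$ with $Q_\mu$ gives the entire function $v_\pm\not Q$. After contraction the three terms can therefore be moved to a common contour, where they sum to Eq. (B.1).

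The eight transverse tensors $\tau_j^\mu$ of Ref. [19] are polynomials of degree at most two in $k$. Thus $S_+\tau_j^\mu S_-$ are allowed transverse additions.

### B.2 Diquark-photon diagram

For the scalar diquark we use

$$
D^\mu_{0^+}=-2e_{dq}\Delta_d\Big[k^\mu-\frac{Q^2k^\mu-(k\cdot Q)Q^\mu}{Q^2+\Lambda_{0^+}^2}\Big].
$$

The first term gives Eq. (B.1), and the second is a transverse addition. Dropping the piece along $Q^\mu$ recovers the monopole vertex of Ref. [11].

The axial vertex of Ref. [11] carries transverse projectors on both diquark legs. It vanishes on contraction with $p_+^\alpha p_-^\beta$, whereas $D_+^{-1}-D_-^{-1}$ does not. It therefore cannot obey the WTI. Following the Ball-Chiu construction (compare Ref. [22]), we take

$$
D_{1^+}^{\mu,\alpha\beta}=-e_{dq}\Big[k^\mu\Delta_d\,(N_++N_-)^{\alpha\beta}+\frac{\Sigma_d}{M_{1^+}^2}\big(k^\alpha\delta^{\mu\beta}+\delta^{\mu\alpha}k^\beta\big)\Big].
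$$

This obeys Eq. (B.1) because $(N_+-N_-)^{\alpha\beta}=(k^\alpha Q^\beta+Q^\alpha k^\beta)/M_{1^+}^2$.

The charge radius and the magnetic and quadrupole couplings are adjusted by terms $f_nD_+T^\mu D_-$. Here $T^\mu$ is one of the transverse tensors

$$
(Q^2k^\mu-k\cdot Q\,Q^\mu)\delta^{\alpha\beta},\qquad\delta^{\mu\beta}Q^\alpha-\delta^{\mu\alpha}Q^\beta,\qquad k^\mu Q^\alpha Q^\beta-\tfrac12k\cdot Q\,(\delta^{\mu\alpha}Q^\beta+\delta^{\mu\beta}Q^\alpha).
$$

The scalar-axial transition has the same form with $T^\mu=\varepsilon^{\mu\beta\rho\sigma}Q^\rho k^\sigma$. Apart from the $f_n$, all these vertices are entire and $\lesssim\langle k\rangle^2$.

### B.3 Exchange and seagull diagrams

With $q=P_i-p-k$ and $q'=q+Q$, and omitting $c^{ab}$,

$$
K^\mu=\Gamma(p,q)S^{\mu T}(q',q)\bar\Gamma(k,q')+\mathcal M^\mu(p,q')S^T(q')\bar\Gamma(k,q')+\Gamma(p,q)S^T(q)\bar{\mathcal M}^\mu(k,q).
$$

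For quark charges $e_1,e_2$ and $\Delta_h^\pm=\Delta_h((l\pm Q/2)^2,l^2)$, the seagulls are

$$
\begin{aligned}
\mathcal M^\mu&=\big[e_2(l+\tfrac Q4)^\mu\Delta_h^+-e_1(l-\tfrac Q4)^\mu\Delta_h^-\big]\Gamma_0,\\
\bar{\mathcal M}^\mu&=\big[e_2(l-\tfrac Q4)^\mu\Delta_h^--e_1(l+\tfrac Q4)^\mu\Delta_h^+\big]\bar\Gamma_0 .
\end{aligned}
$$

They are entire and $\lesssim1$, and they satisfy

$$
\begin{aligned}
Q\cdot\mathcal M&=e_1\Gamma(p_1-Q,p_2)+e_2\Gamma(p_1,p_2-Q)-(e_1+e_2)\Gamma(p_1,p_2),\\
Q\cdot\bar{\mathcal M}&=(e_1+e_2)\bar\Gamma(p_1,p_2)-e_1\bar\Gamma(p_1+Q,p_2)-e_2\bar\Gamma(p_1,p_2+Q).
\end{aligned}
$$

Let $e_p,e_k,e_x$ be the charges of the two bystanders and the exchanged quark. In $Q\cdot K$ the terms containing both $q$ and $q'$ cancel, leaving

$$
Q\cdot K=e_pK(p-Q,k;P_i)+(e_k+e_x)K(p,k;P_i)-e_kK(p,k+Q;P_f)-(e_p+e_x)K(p,k;P_f). \tag{B.4}
$$

### B.4 Convergence and current conservation

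By Result 1, the one-loop integrands in Eq. (5.1) are bounded by a constant times $\langle p\rangle^{-5}\langle p\rangle^{2}\langle p\rangle^{-5}$.

In the two-loop terms $G\Phi$ falls as $\langle k\rangle^{-6}$. The kernel $K^\mu$ is bounded, because $\langle p+k\rangle\le C\langle p+\frac k2\rangle\langle k+\frac p2\rangle$ lets the two diquark amplitudes absorb a vertex growing as $\langle q\rangle^2$. The integrand is thus bounded by a constant times $\langle p\rangle^{-6}\langle k\rangle^{-6}$.

The routing of Appendix B.1 shifts the loop momenta only by external momenta, so Eq. (4.2) applies. The constants are at most $\exp(Ce^{C\ell^2})$, where $\ell$ is the larger norm of the two Lorentz transformations. This proves absolute convergence and holomorphy. Covariance under real rotations is a change of variables, and holomorphy extends it to complex ones.

Define $(\hat e\Psi)(p)=e_q\Psi(p-Q)+e_{dq}\Psi(p)$, with the charges of the given channel. Eqs. (B.1) and (B.4) become the operator identities

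$$
Q\cdot G=\hat eG_i-G_f\hat e,\qquad Q\cdot K=\hat eK_i-K_f\hat e .
$$

The contour shifts by $Q$ are allowed because the contracted integrands are entire and decay. Result 1 gives $K_iG_i\Phi_i=\Phi_i$ and $\bar\Phi_fG_fK_f=\bar\Phi_f$ in the moving frames. Hence

$$
Q\cdot J_0=\bar\Phi_f\big(\hat eG_i-G_f\hat e+G_f\hat eK_iG_i-G_fK_f\hat eG_i\big)\Phi_i=0 .
$$

The other $J_n^\mu$ have transverse vertices. This completes the proof of Result 2(a).

## C Growth in the spinless model

Take one channel without spin, with $S=D=h=\mathcal F$, and fix $M>0$. We show that for some $\lambda_0>0$ the equation $\Phi=\lambda_0\mathcal K_P\Phi$ has a solution of mass $M$ whose overlap

$$
O(Q^2)=\int_p\Phi(p;P_f)\,D(P_f-p)\,S(p)\,D(P_i-p)\,\Phi(p;P_i)
$$

satisfies $O(Q^2)\ge\exp(e^{c|Q^2|})$ for real $Q^2$ of large modulus.

**Gaussians.** Introduce Schwinger parameters $t_1,\dots,t_5\in[0,1]$ for the momenta $\frac{p-q}2$, $q$, $\frac{k-q}2$, $k$ and $P-k$. Put $b_{r,x}=\exp[-(p-xP)^2/r]$ with real $x$ and $r\ge\frac49$. At fixed $t$, the kernel maps $b_{r,x}$ to $\kappa\,b_{r',x'}$ with $r'\ge\frac49$.

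The coefficient obeys $\kappa\ge\kappa_0>0$. Indeed, the Gaussian normalisation is bounded below, and completing the square leaves a factor $e^{-\gamma P^2}=e^{\gamma M^2}$ with $\gamma\ge0$. Therefore

$$
\Phi_\lambda=\sum_n\lambda^n\mathcal K_P^nb_{1,0}=\int d\mu_\lambda\,b_{r,x},
$$

with a positive, frame-independent measure $\mu_\lambda$ for $\lambda>0$.

**A positive solution.** At complex $p$ with real $p^2$ and $p\cdot P$, this series has non-negative coefficients. These values dominate those at all other $p$. At $p=0$ the coefficients are at least $\kappa_0^n$, so the radius of convergence is finite.

By Fredholm theory $\Phi_\lambda(p)$ is meromorphic in $\lambda$, with poles only at zeros of the determinant. By Pringsheim's theorem each finite radius of convergence is such a pole. Let $\lambda_0$ be the smallest radius and $m$ the largest pole order there. Then $\Phi=\lim_{\lambda\uparrow\lambda_0}(\lambda_0-\lambda)^m\Phi_\lambda$ is a non-zero solution. There are no poles in $|\lambda|<\lambda_0$, so the series converges in $L^2$ there, in every frame.

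Consider the measures $(\lambda_0-\lambda)^me^{x^2M^2/r}\mu_\lambda$ in the variables $(1/r,x/r)$. Their Laplace transforms converge at all real arguments, with a non-zero limit at some argument. They therefore keep a fixed positive mass in a bounded set. After one more iteration with all $t_j\ge\frac12$, we obtain a compact set $\mathcal C$ of $(r,x)$ with $(\lambda_0-\lambda)^m\mu_\lambda(\mathcal C)\ge c$ for $\lambda$ near $\lambda_0$.

**Drift of the momentum fraction.** If one of $t_1,t_2,t_3$ equals $1$ and all other parameters vanish, the maps are

$$
1:\ (x,r)\mapsto\big(\tfrac{1-x}2,\,1+\tfrac r4\big),\qquad 2:\ (x,r)\mapsto(1-x,\,1+r),\qquad 3:\ (x,r)\mapsto(1-2x,\,4+4r).
$$

Applied in the order $2,3,2,1$ they give $(x-\frac12,\,r+\frac{13}4)$. In the order $3,2,1,2$ they give $(x+\frac12,\,r+\frac{13}4)$. Starting in $\mathcal C$, after $N$ such blocks,

$$
x=\pm N/2+O(1),\qquad r=13N/4+O(1). \tag{C.1}
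$$

For general $t$ the map is rational in $(t,1/r,x)$. Its denominator is the determinant of the quadratic form in $(p,k)$, which is at least $c/r$ near these corners. A change of $t$ by $\epsilon$ thus changes one step by at most $N^C\epsilon$. The corner maps are affine and each block is a translation, so these errors accumulate at most linearly.

Eq. (C.1) therefore persists for $\epsilon=N^{-C}$ with $C$ large. The corresponding weight is at least $c\,(\lambda\kappa_0\epsilon^5)^{4N}\ge N^{-CN}$.

**The overlap.** For real $Q^2$ every Gaussian contribution to $O$ is positive. Keep those of type (C.1) on both sides, and restrict the parameters of the three remaining propagators to $[0,\epsilon]$. The $p$ integral is then at least $c\,e^{-\tau Q^2}$, with

$$
\tau=\frac{x_ix_f}{r_i+r_f}+o(1)=\pm\frac N{26}+O(1),
$$

and both signs occur. These estimates are uniform as $\lambda\uparrow\lambda_0$, so for large $N$

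$$
O(Q^2)\ge N^{-CN}e^{N|Q^2|/30}.
$$

Choosing $N=\lfloor e^{|Q^2|/(60C)}\rfloor$ proves the claim. ∎
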